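\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fL}{\mathfrak L}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
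\newcommand{\cim}{C^\infty(M)}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{\bf Loday Algebroids as Homological\\ Contact Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A canonical $\N$-graded manifold, with finitely many coordinates in each degree, is associated with any vector bundle $E$. Loday algebroid structures on $E$ are shown to be in bijection with those of its homological vector fields which come from symmetries of a {\it Cartan distribution} or, equivalently, whose derived bracket closes on contractions. This strengthens a theorem of Grabowski, Khudaverdyan and Poncin, which provides equivalence classes of derivations of an algebra that turns out not to be free. The analogous statement with no side condition is disproved for every natural model, and finite-dimensional models are excluded. Further, the brackets of arbitrary homological vector fields are characterized when the module generated by the squares is projective. An example shows that this assumption cannot be omitted.
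\end{abstract}

\vspace{2mm}\noindent{\bf MSC 2020}: 58A50, 17A32, 53D17, 58A30\medskip

\noindent{\bf Keywords}: Loday algebroid, shuffle algebra, graded manifold, homological vector field, Cartan distribution, derived bracket

\section{Introduction}

Vaintrob \cite{Va} observed that Lie algebroid structures on a vector bundle $E\to M$ are the same as {\it homological vector fields}, i.e., square-zero vector fields of degree 1, on the graded manifold $E[1]$. Roytenberg \cite{Ro} found a similar description of Courant algebroids, in which the graded manifold has degree 2 and the vector field preserves a symplectic form. The functions on this graded manifold can be realized as multidifferential operators on $E$, multiplied by shuffles \cite{KW,CM}. A common generalization of Lie algebroids, Courant algebroids and Loday (Leibniz) algebras was introduced by Grabowski, Khudaverdyan and Poncin \cite{GKP} under the name {\it Loday algebroid}, and one would like to have a theorem of the same kind for it.

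When $M$ is a point, much is known. Loday brackets on a vector space are the quadratic differentials of a free Zinbiel algebra \cite{GK,Lo,AP}. They are also the square-zero elements of degree 1 in a graded Lie algebra \cite{Ba} which can be obtained by Kantor's universal construction \cite{Ka,LP1,LP2}. Kotov and Strobl \cite{KS} pointed out that the Loday complex with the shuffle product is the function algebra of a differential graded manifold, so that a Loday algebra defines a Lie $\infty$-algebra.

For an arbitrary base, the closest result known to us is still the main theorem of \cite{GKP} (see also \cite{JPU} for derived bracket representations of Leibniz pseudoalgebras). It identifies Loday algebroids with {\it equivalence classes} of certain homological derivations of a `reduced shuffle algebra' $\sD(E)$. The derivations are required to be given in degree 2 by the formula for the Loday coboundary, and two of them are identified if they agree in degrees 0 and 1. As we will see, an equivalence class can be infinite, and $\sD(E)$ is not the function algebra of a graded manifold unless $M$ is a point. A full counterpart of the theorems of Vaintrob and Roytenberg
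\begin{itemize}
\item should take place on a true graded manifold, depending only on $E$;
\item should be a bijection with vector fields, not with classes of them;
\item should single out these vector fields by a geometric condition or, better, by no condition at all.
\end{itemize}

Our main result, Theorem \ref{main}, meets these demands. The graded manifold $\cM_E$ is given by the largest subspace of $\sD(E)$ stable under the contractions $i_X$. The algebra of all multidifferential operators carries an analogue of the Cartan distribution of a jet space, and we determine all its symmetries of degree $\ge-1$. Loday algebroids are exactly the homological symmetries which descend to $\cM_E$. Equivalently, they are the homological vector fields $Q$ on $\cM_E$ for which $[[Q,i_X],i_Y]$ is always a contraction. The remaining homological symmetries describe Loday brackets of arbitrary differential order, together with a representation by vector fields.

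The best statement one could hope for would have no side condition and a finite-dimensional graded manifold. Both hopes fail as soon as $\rk E\ge2$, and they fail for any natural choice of the algebra of functions (Theorem \ref{nogo}). We therefore also ask what the equation $Q^2=0$ alone encodes on $\sD(E)$. It forces the bracket to be a Lie bracket modulo the submodule $\cI$ generated by the squares $[X,X]$. If $\cI$ is projective, this is the only restriction (Theorem \ref{all}). For general $\cI$ there are further obstructions (Example \ref{sing}), and we do not have a complete list of them.

\medskip
Section 2 fixes the notation and recalls the results of \cite{GKP}. In Section 3 we construct $\cM_E$, and in Section 4 we classify contact vector fields. The main theorem is proved in Section 5. Arbitrary homological vector fields are studied in Section 6, and other algebras of functions in Section 7.

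\section{Multidifferential operators and Loday algebroids}

Let $M$ be a connected smooth manifold of dimension $n\ge0$, let $E\to M$ be a vector bundle of rank $r\ge1$, and put $\cE=\Sec(E)$. We denote by $\cD^p$ the space of $p$-linear multidifferential operators $\cE\times\dots\times\cE\to\cim$, with $\cD^0=\cim$. By {\it order} we mean the total order in all arguments. Orders need only be locally bounded, so that $\cD^p$ is the space of sections of a sheaf. The {\it shuffle product}
$$(bc)(X_1,\dots,X_{p+q})=\sum_{|I|=p}\sgn(I,J)\,b(X_I)\,c(X_J)\,,\qquad b\in\cD^p,\ c\in\cD^q,$$
makes $\cD=\bigoplus_p\cD^p$ a graded commutative associative algebra. Here $I$ and $J$ are complementary increasing sequences in $\{1,\dots,p+q\}$.

Given coordinates $(x^a)$ on $M$ and a local frame $(\xi^l)$ of $E^*$, we call the operators $z=\pa^\mu\circ\xi^l\in\cD^1$ {\it letters}, and write $|z|=|\mu|$. The {\it words}
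$$(z_1|\cdots|z_p)(X_1,\dots,X_p)=z_1(X_1)\cdots z_p(X_p)$$
form a local basis of $\cD^p$. The product of two words is the signed sum of their shuffles.

For $p\ge1$, let $\sA^p\subset\cD^p$ consist of the operators which are $\cim$-linear in the last argument, and let $\sD^p\subset\sA^p$ consist of those of order $\le p-1$. With $\sA^0=\sD^0=\cim$, we get subalgebras $\sD\subset\sA\subset\cD$. The first one is the {\it reduced shuffle algebra} of \cite{GKP}. Note that $\sD^1=\Sec(E^*)$.

A {\it vector field} of any of our algebras is a homogeneous graded derivation. Vector fields are local operators, so they can be restricted to open subsets of $M$. All commutators are graded. Every $X\in\cE$ defines two vector fields of $\cD$ of degree $-1$,
$$i_Xc=c(X,\cdot,\dots,\cdot)\,,\qquad j_Xc=(-1)^{p-1}c(\cdot,\dots,\cdot,X)\qquad(c\in\cD^p)\,.$$
The Leibniz rule follows by sorting the shuffles according to the factor which receives the first, respectively the last, argument. The name {\it contraction} is reserved for $i_X$.

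\begin{lem}\label{rigid}
Let $R\subset\cD$ be a graded subspace stable under all $i_X$, and let $P:R\to\cD$ be a linear map of degree $\ge-1$ which vanishes on $R^0\oplus R^1$. If $[i_X,P]=0$ for all $X$, then $P=0$. The same holds with $j_X$ in place of $i_X$.
\end{lem}
\begin{proof}
Let $c\in R^p$, $p\ge2$. By induction on $p$, we have $i_XPc=\pm Pi_Xc=0$ for all $X$. Since $Pc$ has positive degree, $Pc=0$.
\end{proof}

\begin{definition}[\cite{GKP}]
A {\it pseudoalgebra bracket} on $E$ is a pair $B=([\cdot,\cdot],\rho)$, where $[\cdot,\cdot]:\cE\times\cE\to\cE$ is a bidifferential operator of order $\le1$ and $\rho:E\to\sT M$ is a bundle map, such that
\begin{equation}\label{leib}
[X,fY]=f[X,Y]+\rho(X)(f)\,Y\,.
\end{equation}
It is a {\it Loday algebroid} structure if its Jacobiator
$$\Jac(X,Y,Z)=[X,[Y,Z]]-[[X,Y],Z]-[Y,[X,Z]]$$
vanishes.
\end{definition}

For a Loday algebroid, expanding $\Jac(X,Y,fZ)=0$ gives
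\begin{equation}\label{hom}
\rho([X,Y])=[\rho(X),\rho(Y)]\,.
\end{equation}
More generally, let $B$ consist of any bidifferential bracket and any differential operator $\rho:\cE\to\cX(M)$. Its {\it Loday operator} is
\begin{equation}\label{loday}
\begin{split}
(\pa_Bc)(X_1,\dots,X_{p+1})={}&\sum_i(-1)^{i+1}\rho(X_i)\,c(\dots,\widehat{X_i},\dots)\\
&+\sum_{i<j}(-1)^ic(\dots,\widehat{X_i},\dots,[X_i,X_j],\dots)\,,
\end{split}
\end{equation}
where $[X_i,X_j]$ replaces $X_j$. For $f\in\sD^0$ and $\xi\in\sD^1$ it reads
\begin{equation}\label{low}
\pa_Bf(X)=\rho(X)f\,,\qquad\pa_B\xi(X,Y)=\rho(X)\xi(Y)-\rho(Y)\xi(X)-\xi([X,Y])\,.
\end{equation}
Substituting into (\ref{loday}), we find that $\pa_B^2$ vanishes on functions if and only if (\ref{hom}) holds, and that in this case
\begin{equation}\label{square}
\pa_B^2\xi(X,Y,Z)=-\xi(\Jac(X,Y,Z))\,.
\end{equation}

\begin{thm}[{\cite[Theorems 8.3, 8.4 and 8.6]{GKP}}]\label{gkp}
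If $B$ is a pseudoalgebra bracket, then $\pa_B$ is a vector field of $\cD$ preserving $\sD$. Every vector field $Q$ of $\sD$ of degree $1$ agrees on $\sD^0\oplus\sD^1$ with $\pa_B$ for a unique pseudoalgebra bracket $B$, the {\em bracket of} $Q$. Call two vector fields {\em equivalent} if they have the same bracket. Then Loday algebroid structures on $E$ correspond bijectively to the equivalence classes of those homological vector fields $Q$ of $\sD$ whose bracket $B$ satisfies
\begin{equation}\label{extra}
Q=\pa_B\quad\text{on }\sD^2\,.
\end{equation}
\end{thm}

\section{The graded manifold of a vector bundle}

By a {\it graded manifold} over $M$ we understand a sheaf of graded algebras which is locally the tensor product of $C^\infty$ with a free graded commutative algebra on generators of positive degrees, finitely many in each degree.

\begin{prop}
If $n\ge1$, then $(M,\sD)$ is not a graded manifold.
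\end{prop}
\begin{proof}
On a graded manifold, a nowhere vanishing function $\xi$ of degree 1 is locally an odd coordinate, so every function annihilated by $\xi$ is divisible by $\xi$. Take $\xi=\xi^1$ and $z=\pa_1^2\circ\xi$. The operator $(\xi|z|\xi)=\xi\cdot(z|\xi)$ belongs to $\sD^3$ and is annihilated by $\xi$. It has order 2, whereas the elements of $\xi\cdot\sD^2$ have order $\le1$.
\end{proof}

The same operator shows that $\sD$ is not stable under contractions. Removing this defect also restores freeness.

\begin{definition}
Put $\sC^0=\cim$. For $p\ge1$, let $\sC^p$ consist of the operators $c\in\cD^p$ of order $\le p-1$ such that $i_Xc\in\sC^{p-1}$ for all $X\in\cE$. We write $\sC=\sC(E)=\bigoplus_p\sC^p$ and $\cM_E=(M,\sC)$.
\end{definition}

As contractions are derivations, induction on the degree shows that $\sC$ is a subalgebra. As the jet of $X$ at a point is arbitrary, $\sC^p$ is locally spanned by the words $(z_1|\cdots|z_p)$ with
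\begin{equation}\label{ballot}
|z_{p-k+1}|+\dots+|z_p|\le k-1\qquad(k=1,\dots,p)\,.
\end{equation}
In particular, $\sC\subset\sD$, and $\sC^p=\sD^p$ for $p\le2$.

We need a variant of the classical freeness theorems for commutative Hopf algebras and shuffle algebras \cite{MM,Ra}. Let $V=\bigoplus_{o\ge0}V_o$ be a vector space placed in degree 1, with finite-dimensional components $V_o$. Let $\Sh(V)$ be its tensor space with the signed shuffle product, bigraded by degree and by order $o$. Put $U_o=V_o^*$ and $U=\bigoplus_oU_o$. Pairing the first factor with $u\in U$ defines a derivation $i_u$ of $\Sh(V)$. This extends to an action $i_{u_1\cdots u_p}=i_{u_1}\cdots i_{u_p}$ of the tensor algebra $T=T(U)$. Denote by $\langle w,c\rangle$ the constant term of $i_wc$. This pairing is perfect in each bidegree. Finally, let $\fL\subset T$ be the free Lie superalgebra on the odd space $U$. Its enveloping algebra is $T$, and it acts on $\Sh(V)$ by derivations.

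\begin{lem}\label{free}
Let $R\subset\Sh(V)$ be a bigraded unital subalgebra stable under all $i_u$, and let $\fk=\fL\cap R^\perp$. Then $R$ is a free graded commutative algebra on a bigraded space dual to $\fL/\fk$.
\end{lem}
\begin{proof}
Choose a bihomogeneous basis $(\ell_s)$ of a complement of $\fk$ in $\fL$, and bihomogeneous elements $y^s\in R$ with $\langle\ell_s,y^t\rangle=\delta_s^t$. Consider the ordered monomials $\ell_I$ and $y^J$ without repeated odd factors. By the Leibniz rule, $\langle\ell_I,y^J\rangle=0$ if $J$ is longer than $I$. If the lengths are equal, the pairing is nonzero exactly for $I=J$. Hence the $y^J$ are linearly independent.

Since $\langle ww',c\rangle=\langle w,i_{w'}c\rangle$, the space $R^\perp$ is a right ideal of $T$, so it contains $\fk T$. By the Poincar\'e--Birkhoff--Witt theorem, the $\ell_I$ span $T/\fk T$. Thus, in each bidegree, $\dim R=\dim T/R^\perp$ does not exceed the number of monomials $y^J$. These monomials therefore form a basis.
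\end{proof}

\begin{thm}\label{manifold}
The ringed space $\cM_E$ is a graded manifold, and
$$\rk\sC^p=\frac{r^p}{np+1}\binom{(n+1)p}{p}\,.$$
\end{thm}
\begin{proof}
Locally $\sC=C^\infty\ot R$, where $R$ is the real span of the words (\ref{ballot}). This algebra is finite-dimensional in each degree, and Lemma \ref{free} applies to it, with $V$ spanned by the letters.

To count the words, list the $np$ entries of the multi-indices of $z_p,\dots,z_1$, and form their partial sums $h_1\le\dots\le h_{np}$. Condition (\ref{ballot}) says that $nh_j\le j-1$ for all $j$. So the $h_j$ are the heights of the horizontal steps of a lattice path from $(0,0)$ to $(np,p)$ staying in the region $x\ge ny$. These paths are counted by the Fuss--Catalan number in the statement. The factor $r^p$ counts the frame indices.
\end{proof}

In Section 6 we will also use global generators of $\sA$. Choose connections in $E$ and $\sT M$. Symmetrized covariant derivatives identify $\cD$ with the algebra of sections of $\Sh(V)$, where now $V_o=S^o\sT M\ot E^*$. This splits the filtration by order, and $\sA$ corresponds to the bundle of subalgebras $R=\R\oplus(\Sh(V)\ot V_0)$. In each degree $p\ge1$ and order $o$, choose a subbundle $W_{p,o}\subset R$ complementary to the span of the products of two elements of positive degree. Put $w_{p,o}=\rk W_{p,o}$.

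\begin{prop}\label{gens}
The bundles $W_{p,o}$ freely generate $\sA$. In degree $1$ only $W_{1,0}=E^*$ is nonzero, and
$$w_{2,0}=\tfrac12r(r+1)\,,\qquad w_{2,1}=nr^2,\qquad w_{3,1}=nr^3,\qquad w_{p+1,o+1}\ge nr\,w_{p,o}\,.$$
\end{prop}
\begin{proof}
We work in one fiber. The spaces $W_{p,o}$ generate $R$ and have the same dimensions as the free generators of Lemma \ref{free}, so they generate $R$ freely. In degree 2 the products span $\wedge^2E^*$, which gives $w_{2,0}$ and $w_{2,1}$. In bidegree $(3,1)$ we get $2nr^3=w_{3,1}+r\,w_{2,1}$.

For the inequality, note that $R^\perp=U_+T$, where $U_+=\bigoplus_{o>0}U_o$. Hence $\fL/\fk$ embeds in $T/U_+T\simeq\R\oplus U_0T$. For $\ell\in\fL$ and $u\in U_1$ we have $[\ell,u]\equiv\ell u$ modulo $U_+T$. So the bracket induces an injective map $(\fL/\fk)\ot U_1\to\fL/\fk$, and $\dim U_1=nr$.
\end{proof}

\section{Contact vector fields}

A vector field $v\in\cX(M)$ defines a {\it total derivative} $D_v$, the vector field of $\cD$ of degree 0 given by $D_vc=v\circ c$. It commutes with all $i_X$ and $j_X$. The following terminology is borrowed from the geometry of jet spaces \cite{KV}.

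\begin{definition}
A vector field of $\cD$ is {\it horizontal} if, for every $m$, its restriction to operators of order $\le m$ is locally a finite $\cD$-linear combination of the vector fields $D_v$ and $j_X$. The module $\cH$ spanned by the horizontal vector fields is the {\it Cartan distribution}. A vector field $Q$ is {\it contact} if $[Q,\cH]\subset\cH$. It is {\it vertical} if it vanishes on $\cD^0\oplus\cD^1$.
\end{definition}

These notions are local and depend only on the bundle $E$. By the Jacobi identity, the commutator of two contact vector fields is contact.

In coordinates, put $D_a=D_{\pa_a}$ and define $C^\infty$-linear operators $j_z$ by
$$j_z(z_1|\cdots|z_p)=(-1)^{p-1}\delta_{z,z_p}\,(z_1|\cdots|z_{p-1})\,,\qquad j_z1=0\,.$$
Then $j_X=\sum_zz(X)j_z$. Conversely, on operators of order $\le m$, each $j_z$ is a finite $C^\infty$-linear combination of the $j_X$, because the $m$-jets of polynomial sections span the jet bundle. So the horizontal vector fields are those of the local form
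\begin{equation}\label{hor}
H=\sum_ah^aD_a+\sum_zb^zj_z\,,\qquad h^a,b^z\in\cD\,,
\end{equation}
where the second sum is finite on any given operator. The coefficients are $h^a=Hx^a$ and $b^z=Hz-\sum_ah^aD_az$. It follows that {\it every vector field is uniquely the sum of a horizontal and a vertical one}.

We have $[i_X,j_z]=0$. Moreover, $[D_a,j_z]=-j_{z'}$ if $z=D_az'$ for a letter $z'$, and $[D_a,j_z]=0$ otherwise. Hence $i_X$ and $D_a$ are contact.

\begin{lem}\label{test}
A vector field $P$ of degree $\ge-1$ is horizontal if all the commutators $[i_X,P]$ are horizontal.
\end{lem}
\begin{proof}
The operation $[i_X,\cdot]$ preserves both horizontal and vertical fields. So the vertical part of $P$ commutes with all contractions, and it vanishes by Lemma \ref{rigid}.
\end{proof}

For $k\ge0$, let $\fg^k$ be the space of pairs $B=(\beta,\sigma)$ of multidifferential operators
$$\beta:\cE^{\times(k+1)}\to\cE\,,\qquad\sigma:\cE^{\times k}\to\cX(M)\,.$$
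For such a pair and $c\in\cD^p$, put
\begin{equation}\label{general}
\begin{split}
(\pa_Bc)(X_1,\dots,X_{p+k})=\sum_{|I|=k}\sgn(I,J)\Big(&\sigma(X_I)\,c(X_J)\\
&-\sum_{j\in J,\ j>I}c(X_J)\big|_{X_j\mapsto\beta(X_I,X_j)}\Big)\,,
\end{split}
\end{equation}
where $j>I$ means that $j$ exceeds every element of $I$. For $k=1$ this is (\ref{loday}). We also put $\fg^{-1}=\cE$, with $\pa_X=-i_X$. For $B\in\fg^k$, $k\ge0$, let $B_X\in\fg^{k-1}$ be obtained by inserting $X$ as the first argument; for $k=0$ this means $B_X=\beta(X)$. Then
\begin{equation}\label{rec}
[i_X,\pa_B]=\pa_{B_X}\,.
\end{equation}
Indeed, for $k\ge1$ the terms of (\ref{general}) with $1\in I$ give $\pa_{B_{X_1}}c$, and those with $1\in J$ give $(-1)^k\pa_Bi_{X_1}c$. For $k=0$, the term with $j=1$ gives $-i_{\beta(X_1)}c$, and the other terms give $\pa_Bi_{X_1}c$.

\begin{lem}\label{symbol}
Let $Q:\sD^0\oplus\sD^1\to\cD$ be a linear map of degree $k\ge-1$ which satisfies the Leibniz rule for multiplication by functions. Then $Q$ is the restriction of $\pa_B$ for a unique $B\in\fg^k$.
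\end{lem}
\begin{proof}
For $k=-1$, the map $Q$ is a $\cim$-linear form on $\Sec(E^*)$, that is, a section of $E$. For $k\ge0$, we must put $\sigma(X_1,\dots,X_k)f=(Qf)(X_1,\dots,X_k)$. This is a multidifferential operator with values in $\cX(M)$, with local components $Qx^a$. The difference $Q-\pa_{(0,\sigma)}$ is then $\cim$-linear on $\Sec(E^*)$. So it has the form $\xi\mapsto-\xi\circ\beta=\pa_{(\beta,0)}\xi$ for a unique $\beta$.
\end{proof}

\begin{thm}\label{contact}
For each $k\ge-1$, the map $B\mapsto\pa_B$ is a bijection of $\fg^k$ onto the space of contact vector fields of degree $k$. In particular, such a vector field is determined by its values on $\cim$ and $\Sec(E^*)$.
\end{thm}
\begin{proof}
We know that $\pa_B$ is a contact vector field for $k=-1$. Let $k\ge0$. For $b\in\cD^p$ and $c\in\cD^q$, put
$$\Gamma_B(b,c)=\pa_B(bc)-(\pa_Bb)c-(-1)^{kp}b\,\pa_Bc\,.$$
This vanishes for $p=q=0$, and (\ref{rec}) gives
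$$i_X\Gamma_B(b,c)=\Gamma_{B_X}(b,c)+(-1)^k\Gamma_B(i_Xb,c)+(-1)^{k+p}\Gamma_B(b,i_Xc)\,.$$
By induction on $k+p+q$ we get $\Gamma_B=0$, so $\pa_B$ is a derivation.

Next, let $H$ be horizontal of degree $m$. If $m<-1$, then $H=0$ by (\ref{hor}). Otherwise,
$$[i_X,[\pa_B,H]]=[\pa_{B_X},H]+(-1)^k[\pa_B,[i_X,H]]$$
is horizontal by induction on $k+m$, and Lemma \ref{test} shows that $[\pa_B,H]$ is horizontal. Thus $\pa_B$ is contact.

In view of Lemma \ref{symbol}, it remains to prove that a contact vector field $Q$ of degree $\ge-1$ which vanishes on $\sD^0\oplus\sD^1$ is zero. We work in a chart. The field $P=[D_a,Q]$ is horizontal and kills functions, so $P=\sum_zb^zj_z$. The field $[j_X,P]=[D_a,[j_X,Q]]$ is horizontal too, since $Q$ and $D_a$ are contact. On the other hand,
$$[j_X,P]=\sum_z(j_Xb^z)\,j_z\pm\sum_zb^z\,[j_X,j_z]\,.$$
The first sum is horizontal. The second one is vertical, as $[j_X,j_z]$ has degree $-2$, so it must vanish. Its value on the word $(z|z)$ is $-2z(X)b^z$. Since $X$ is arbitrary, all $b^z$ are zero.

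Thus $Q$ commutes with the total derivatives $D_a$. It therefore kills every letter $z=D^\mu\xi^l$, so it is vertical. Now $[j_X,Q]$ is both vertical and horizontal, hence zero, and $Q=0$ by Lemma \ref{rigid}.
\end{proof}

\section{Loday algebroids as homological vector fields}

Let us first decide which contact vector fields descend to $\cM_E$.

\begin{prop}\label{descend}
Let $B\in\fg^k$, $k\ge0$. If $\pa_B$ maps $\sC^0\oplus\sC^1$ into $\sC$, then it preserves $\sC$. For $k=1$, this happens if and only if $B$ is a pseudoalgebra bracket.
\end{prop}
\begin{proof}
We claim that, under the hypothesis, $\pa_B$ raises the order by at most $k$. If $k=0$, the hypothesis says that $\beta(fX)=f\beta(X)+\sigma(f)X$. Then $\pa_B$ acts on words letter by letter, by $z\mapsto\sigma\circ z-z\circ\beta$, and the terms of order $|z|+1$ cancel. If $k\ge1$, then $\sigma$ has order $\le k-1$, because $\pa_Bf\in\sC^k$. Consequently $\xi\circ\beta=\pa_{(0,\sigma)}\xi-\pa_B\xi$ has order $\le k$ for every $\xi\in\sC^1$, and the claim follows from (\ref{general}).

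By (\ref{rec}), the hypothesis passes from $B$ to $B_X$. For $c\in\sC^p$, $p\ge1$, the operator $\pa_Bc$ has order $\le p+k-1$, and
$$i_X\pa_Bc=\pa_{B_X}c+(-1)^k\pa_Bi_Xc$$
lies in $\sC$ by induction on $k+p$. Hence $\pa_Bc\in\sC$.

For $k=1$ we use (\ref{low}). All $\pa_Bf$ lie in $\sC^1$ if and only if $\rho$ is a bundle map. Given this, all $\pa_B\xi$ are $\cim$-linear in the last argument if and only if (\ref{leib}) holds. They have order $\le1$ if and only if the bracket does.
\end{proof}

The vector fields so obtained can be recognized on $\cM_E$ itself, by a prolongation in the style of Kantor \cite{Ka}. Let $\fp^{-1}$ be the space of contractions on $\cM_E$. For $k\ge0$, let $\fp^k$ be the space of vector fields $Q$ of degree $k$ on $\cM_E$ such that $[i_X,Q]\in\fp^{k-1}$ for all $X\in\cE$. Thus $Q\in\fp^1$ means that the {\it derived bracket} \cite{YKS} $[[Q,i_X],i_Y]$ of any two contractions is a contraction.

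\begin{prop}\label{prolong}
For $k\ge0$, restriction to $\sC$ is a bijection from the space of contact vector fields of degree $k$ preserving $\sC$ onto $\fp^k$.
\end{prop}
\begin{proof}
By Theorem \ref{contact} and (\ref{rec}), restriction is injective and takes values in $\fp^k$. Given $Q\in\fp^k$, choose $B$ as in Lemma \ref{symbol}. By Proposition \ref{descend}, $\pa_B$ preserves $\sC$. So $P=Q-\pa_B$ is an element of $\fp^k$ which vanishes on $\sC^0\oplus\sC^1$.

We show by induction on $k\ge-1$ that any such element is zero. This is clear for a contraction. For $k\ge0$, the fields $[i_X,P]\in\fp^{k-1}$ also vanish on $\sC^0\oplus\sC^1$, so they are zero, and Lemma \ref{rigid} applies.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
For any vector bundle $E$, the map $B\mapsto\pa_B$ is a bijection from the set of Loday algebroid structures on $E$ onto each of the following sets:
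\begin{itemize}
\item[(a)] the homological contact vector fields of $\cD$ which preserve $\sD$ or, equivalently, $\sC$;
\item[(b)] the homological vector fields $Q$ on the graded manifold $\cM_E$ such that $[[Q,i_X],i_Y]$ is a contraction for all $X,Y\in\cE$.
\end{itemize}
The inverse map is given by
$$\rho(X)f=i_XQf\,,\qquad i_{[X,Y]}=[[Q,i_X],i_Y]\,.$$
Each equivalence class in Theorem \ref{gkp} contains exactly one restriction of a contact vector field.

Moreover, the set of all homological contact vector fields of $\cD$ is in bijection with the set of pairs consisting of a bidifferential Loday bracket on $\cE$, of any order, and a differential operator $\rho:\cE\to\cX(M)$ satisfying (\ref{hom}).
\end{thm}

\begin{remark}
On $E[1]$ every vector field of degree $-1$ is a contraction, so the condition in (b) is invisible in Vaintrob's theorem. That $\pa_B$ satisfies the derived bracket formula on $\cD$ is part of the Cartan calculus of \cite[Theorem 8.10]{GKP}. The new points in (b) are the converse and the graded manifold on which it holds. After a choice of generators of $\sC$, the field $\pa_B$ becomes a Lie $\infty$-algebroid of finite rank in each degree. Over a point, it is the Lie $\infty$-algebra of \cite{KS}, up to a sign convention.
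\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{contact}, the contact vector fields of degree 1 are the Loday operators $\pa_B$, $B\in\fg^1$. The field $\pa_B^2=\frac12[\pa_B,\pa_B]$ is again contact, so it is zero if and only if it vanishes on $\sD^0\oplus\sD^1$. By (\ref{square}), this means that (\ref{hom}) holds and $\Jac=0$. The last assertion follows.

Since $\sC$ and $\sD$ agree in degrees $\le2$, Proposition \ref{descend} and the first sentence of Theorem \ref{gkp} show that $\pa_B$ preserves either of them exactly when $B$ is a pseudoalgebra bracket. For such a bracket, $\Jac=0$ implies (\ref{hom}). This proves (a) and the assertion about equivalence classes.

By Proposition \ref{prolong}, $\fp^1$ consists of the restrictions to $\sC$ of the Loday operators of pseudoalgebra brackets. As $\sC$ contains $\sD^0\oplus\sD^1$, such a restriction is homological if and only if $\pa_B$ is. This proves (b). The formulae for the inverse follow from (\ref{low}) and (\ref{rec}).
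\end{proof}

Having a bijection with vector fields, we can treat deformations and morphisms as for Lie algebroids (cf.\ \cite{CrM}).

\begin{cor}
{\rm(a)} The space $\bigoplus_{k\ge0}\fp^k$ is a graded Lie algebra. Given a Loday algebroid structure $B$, the Loday algebroid structures on $E$ correspond bijectively to the solutions $P\in\fp^1$ of the Maurer--Cartan equation $[\pa_B,P]+\frac12[P,P]=0$.

{\rm(b)} Let $E$ and $E'$ be Loday algebroids over $M$. The bundle maps $E\to E'$ over the identity which preserve brackets and anchors correspond bijectively to the morphisms $\Psi:\sC(E')\to\sC(E)$ of differential graded algebras, identical on $\cim$, such that for each $X\in\Sec(E)$ there is $X'\in\Sec(E')$ with $i_X\Psi=\Psi i_{X'}$.
\end{cor}
\begin{proof}
Part (a) follows from Proposition \ref{prolong} and Theorem \ref{main}, applied to $\pa_B+P$. In (b), let $\Phi:E\to E'$ be the transpose of the degree 1 component of $\Psi$. Then $X'=\Phi X$, and repeated contraction gives $\Psi c=c(\Phi\,\cdot,\dots,\Phi\,\cdot)$. Conversely, for any $\Phi$ this formula defines an algebra morphism $\sC(E')\to\sC(E)$ relating $i_X$ to $i_{\Phi X}$. By (\ref{loday}) and (\ref{low}), it commutes with the differentials if and only if $\Phi$ preserves anchors and brackets.
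\end{proof}

\begin{example}
The equivalence relation in Theorem \ref{gkp} is not trivial. Let $r\ge2$, and let $L$ be the $\cim$-linear derivation of $\sA$ which is zero on the generators $W_{p,o}$ with $p\le2$ and the identity on the others. It preserves $\sD$. For every $\xi\in\sD^1$, the field $\xi L$ is homological and vanishes in degrees $\le2$. So it satisfies (\ref{extra}) with $B=0$. These fields are pairwise distinct on $\sD$, because $w_{3,0}=r^3-\binom r3-r\,w_{2,0}=(r^3-r)/3>0$.
\end{example}

\begin{example}
A nonzero Poisson bracket, viewed as a bracket on the sections of $M\times\R$ with $\rho(f)=\{f,\cdot\}$, is not a Loday algebroid bracket, as it has order 2. By the last part of Theorem \ref{main}, it is nevertheless encoded by a unique homological contact vector field. The same applies to Kirillov brackets, and to the Loday bracket on $(n-2)$-forms defined by a volume form \cite[Examples 4.4 and 4.5]{GKP}.
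\end{example}

\section{The bracket of an arbitrary homological vector field}

We now return to the algebra $\sD$ and drop condition (\ref{extra}) without replacing it. For a pseudoalgebra bracket $B$, let $\cI\subset\cE$ be the $\cim$-submodule generated by the squares $[X,X]$.

\begin{definition}
We say that $B$ is {\it Lie modulo squares} if (\ref{hom}) holds and $\Jac$ takes values in $\cI$.
\end{definition}

In this case $\rho(\cI)=0$. Since $\cI$ contains all $[X,Y]+[Y,X]$, and since $\Jac(X,X,Z)=-[[X,X],Z]$, rule (\ref{leib}) shows that $\cI$ is a two-sided ideal. So the definition says precisely that $B$ induces on $\cE/\cI$ the structure of a Lie pseudoalgebra (Lie--Rinehart algebra). For a Loday algebroid, this quotient is the one studied in \cite[Section 6]{GKP}.

Put $\Lambda^2=\Sec(\wedge^2E^*)=\sD^1\cdot\sD^1$. The map $\sD^1\to\sD^2/\Lambda^2$ induced by $\pa_B$ is $\cim$-linear. Denote its transpose by $\lambda:(\sD^2/\Lambda^2)^*\to\cE$.

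\begin{lem}\label{eval}
The module $(\sD^3)^*$ is generated by the evaluations $c\mapsto c(X,Y,Z)$, and the image of $\lambda$ is $\cI$. In particular, $\cI$ is finitely generated.
\end{lem}
\begin{proof}
There is a finite-dimensional space $\Sigma\subset\cE$ whose 2-jets span every fiber of $J^2E$. To obtain one, embed $M$ in a Euclidean space and multiply finitely many generators of $\cE$ by the polynomials of degree $\le2$. The evaluations at elements of $\Sigma$ span a finite-dimensional real space, and they span each fiber of $(\sD^3)^*$. So they generate this module.

If $c\in\sD^2$ and $c(X,X)$ vanishes at $x$ for all $X\in\Sigma$, then $c$ is skew-symmetric at $x$. Having order 0 in its second argument, it then lies in $\wedge^2E_x^*$. Hence the forms $c\mapsto c(X,X)$ generate $(\sD^2/\Lambda^2)^*$. By (\ref{low}), $\lambda$ sends such a form to $-[X,X]$.
\end{proof}

\begin{thm}\label{all}
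{\rm(a)} The bracket of any homological vector field of $\sD$ is Lie modulo squares.

{\rm(b)} If $B$ is Lie modulo squares and the module $\cI$ is projective, then $B$ is the bracket of a homological vector field of $\sD$.

Thus, for brackets with projective $\cI$, the equivalence classes of all homological vector fields of $\sD$ correspond bijectively to the brackets which are Lie modulo squares.
\end{thm}

\begin{remark}
Projectivity holds whenever $\cI$ consists of the sections of a subbundle, in particular when $M$ is a point. Over a point, an open dense set of brackets has $\cI=\cE$. All of them come from homological vector fields, and none is a Loday bracket, since $[\cI,\cE]=0$ in a Loday algebra. The first step in the proof of (b) is an algebroid version of the Lie 2-algebra associated with the ideal of squares in \cite{KS}; compare also the constructions on resolutions in \cite{LLS,LL}.
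\end{remark}

\begin{proof}[Proof of Theorem \ref{all}]
(a) Let $Q$ be homological, with bracket $B$. From $\pa_B^2f=Q^2f=0$ we get (\ref{hom}). The derivation $K=Q-\pa_B$ vanishes on $\sD^0\oplus\sD^1$. So, for fixed $X,Y,Z$, the form $\varphi(c)=(Kc)(X,Y,Z)$ belongs to $(\sD^2/\Lambda^2)^*$. By (\ref{square}),
$$0=Q^2\xi(X,Y,Z)=-\xi(\Jac(X,Y,Z))+\varphi(\pa_B\xi)$$
for all $\xi\in\sD^1$. Hence $\Jac(X,Y,Z)=\lambda(\varphi)\in\cI$.

\medskip
(b) We construct a homological vector field $Q$ of the free algebra $\sA$, and then check that it preserves $\sD$.

\smallskip\noindent{\it Step 1: a subalgebra generated in degrees $\le2$.}
Write $\cI=\Sec(F)$. The inclusion $\cI\subset\cE$ is a bundle map $\tau:F\to E$. It is injective on the dense open set $\Omega$ where its rank is locally constant, since a kernel there would have a nonzero section with compact support. By Lemma \ref{eval}, $\lambda$ is a surjection onto $F$ followed by $\tau$. Transposing, we view $F^*$ as a subbundle of the bundle $W_{2,0}\oplus W_{2,1}$, whose module of sections is identified with $\sD^2/\Lambda^2$.

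Let $\sS\subset\sD$ be the subalgebra generated over $\cim$ by $E^*\oplus F^*$. It is free by Proposition \ref{gens}. Let $\pi$ be the projection of $\sS^2=\Lambda^2\oplus\Sec(F^*)$ onto the second summand. Then $\pa_B\sS^1\subset\sS^2$, and $\pi\pa_B=\tau^*$ on $\sS^1$.

The map $\pa_B^2:\sD^1\to\sD^3$ is $\cim$-linear, and its transpose takes values in $\cI$, by (\ref{square}) and Lemma \ref{eval}. So it equals $\chi\tau^*$ for a module map $\chi:\Sec(F^*)\to\sD^3$. Put
$$Q=\pa_B\ \text{ on }\sS^0\oplus\sS^1\,,\qquad Q=\pa_B-\chi\pi\ \text{ on }\sS^2\,.$$
The Leibniz rule holds for products of degree $\le2$, and $Q^2=0$ on $\sS^0\oplus\sS^1$. Over $\Omega$ the map $\tau^*$ is onto, so
\begin{equation}\label{dense}
\sS^2=Q\sS^1+\Lambda^2\quad\text{over }\Omega\,.
\end{equation}
Hence $Q\sS^2\subset\sS^3$ over $\Omega$. As $\sS^3$ is the module of sections of a subbundle, this holds over $M$ by continuity. By freeness, $Q$ extends to a derivation of $\sS$. The derivation $Q^2$ kills $\sS^0$, $\sS^1$ and $Q\sS^1$. By (\ref{dense}) it vanishes over $\Omega$, hence everywhere.

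\smallskip\noindent{\it Step 2: the remaining generators.}
Let $G_{2,0}$ be a complement of $F^*$ in $W_{2,0}\oplus W_{2,1}$. Put $G_{2,1}=0$, and $G_{p,o}=W_{p,o}$ for all other pairs with $p\ge2$. These bundles freely generate $\sA$ over $\sS$. If $\rho=0$, we let $Q$ vanish on them and pass to Step 3. If $F=0$, then $B$ is a Loday algebroid structure and $\pa_B$ itself proves (b).

In the remaining case we arrange the generators in contractible pairs. Since $\rho\tau=0$, while $\rho\ne0$ at some point of $\Omega$, we have $n\ge1$ and $r\ge2$. We claim that
\begin{equation}\label{room}
\rk G_{p+1,o+1}\ge\rk G_{p,o}+n\qquad\text{whenever }G_{p,o}\ne0\,.
\end{equation}
For $(p,o)\ne(2,0)$ this follows from Proposition \ref{gens}, because $nr-1\ge n$. For $(p,o)=(2,0)$ we have $\rk G_{2,0}\le nr^2+\frac12r(r+1)-1$ and $\rk G_{3,1}=nr^3$, and
$$nr^3-nr^2-n\ge r^2-1\ge\tfrac12r(r+1)-1\,.$$

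By transversality, a vector bundle over $M$ embeds in any bundle whose rank is larger by at least $n$, as the non-injective linear maps then have codimension $>n$. So, by (\ref{room}) and induction on $p$, we can choose splittings and isomorphisms
$$G_{p,o}=Z_{p,o}\oplus N_{p,o}\,,\qquad\kappa:N_{p,o}\to Z_{p+1,o+1}\,,$$
with $Z_{p,o}=0$ if $p=2$ or $o=0$. Choose a connection $\nabla$ in each $N_{p,o}$, and put
\begin{equation}\label{pairs}
Q\nu=\sum_l\xi^l\,\nabla_{\rho(e_l)}\nu+\kappa\nu\,,\qquad\nu\in\Sec(N_{p,o})\,,
\end{equation}
where $(e_l)$ and $(\xi^l)$ are dual frames. Then $Q(f\nu)=(Qf)\nu+fQ\nu$.

If $\nu_s$ runs through local frames of all the $N_{p,o}$, then the elements $\nu_s$ and $Q\nu_s$ freely generate $\sA$ over $\sS$. Setting $Q(Q\nu_s)=0$, we get locally a square-zero derivation of $\sA$. It is the only one which extends $Q|_\sS$ and satisfies (\ref{pairs}), so the local derivations glue.

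\smallskip\noindent{\it Step 3: orders.}
It suffices to show that $Q$ maps the sections of each $W_{p,o}$ to operators of order $\le o+1$. Indeed, $Q\sD^0\subset\sD^1$, so $Q$ then raises all orders by at most 1, and maps $\sD^p$ into $\sD^{p+1}$.

The values of $Q$ on $E^*$ and $F^*$ lie in $\sS^2$ and $\sS^3$, so they have order $\le1$. This settles the case $\rho=0$. In the other case, let $\nu\in\Sec(N_{p,o})$. Then $\nu$ and $Q\nu$ have order $\le o+1$, also when $(p,o)=(2,0)$. Applying $Q$ to (\ref{pairs}), we see that $Q\kappa\nu$ has order $\le o+2$, which is the required bound on $Z_{p+1,o+1}$. Since $W_{2,0}\oplus W_{2,1}=F^*\oplus N_{2,0}$, all generators are covered.
\end{proof}

The next example shows that (b) is false without projectivity, even locally and for a polynomial bracket with zero anchor. It was suggested by the use of brackets on Tor spaces as obstructions in \cite{LLS,LL}.

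\begin{example}\label{sing}
Let $k=3000$ and $m=k^2/8$. Take $M=\R^2\times\R^2$, with points $(x,y)$, and the trivial bundle with frame $e_1,\dots,e_{k+3}$. Let $f_1,\dots,f_m$ be the monomials of degree $m-1$ in the two variables $x$, and $g_1,\dots,g_m$ those in $y$. As $4m\le k(k+1)/2$, there are $4m$ linearly independent constant symmetric bilinear forms $s_i,t_i,u_i,v_i$ involving only $\xi^4,\dots,\xi^{k+3}$. Define a $\cim$-bilinear bracket, with $\rho=0$, by
$$\pa_B\xi^1=\sum_if_is_i\,,\qquad\pa_B\xi^2=\sum_jg_jt_j\,,\qquad\pa_B\xi^3=\xi^1\xi^2+\sum_if_iu_i+\sum_jg_jv_j\,,$$
and $\pa_B\xi^l=0$ for $l\ge4$. By the independence of the forms,
$$\cI=(f)\,e_1\oplus(g)\,e_2\oplus(f,g)\,e_3\,,$$
where the parentheses denote the ideals generated by the monomials. This is a two-sided ideal. The bracket on the quotient is induced by the Heisenberg bracket $[e_2,e_1]=-[e_1,e_2]=e_3$. So $B$ is Lie modulo squares.

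Suppose that $B$ is the bracket of a homological vector field $Q$ of $\sD$. As $Q$ kills functions, it acts fiberwise and can be restricted to submanifolds. The equations $Q^2\xi^1=0$ and $Q^2\xi^3=0$ read
$$\sum_if_i\,Qs_i=0\,,\qquad\sum_if_i\,(s_i\xi^2+Qu_i)+\sum_jg_j\,(Qv_j-\xi^1t_j)=0\,.$$
Take the coefficient of $f_i$ in the Taylor expansions with respect to $x$ at $x=0$. On the plane $x=0$ we obtain
$$Qs_i=0\,,\qquad s_i\xi^2+Qu_i=\sum_jg_jh_{ij}\,,$$
for some smooth functions $h_{ij}$ of $y$ with values in the fiber of $\sD^3$. Applying $Q$ gives $\sum_jg_j(s_it_j-Qh_{ij})=0$ on this plane. The Taylor coefficient of $g_j$ now shows that
$$s_it_j=Qh_{ij}\quad\text{at the origin.}$$
The forms $s_i,t_j$ are independent modulo $\Lambda^2$, so the $m^2$ products $s_it_j$ are linearly independent by Proposition \ref{gens}. Hence
$$k^4/64=m^2\le\rk\sD^3=\tbinom{10}2(k+3)^3=45(k+3)^3\,,$$
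which is false for $k=3000$.
\end{example}

\section{Other supercommutative models}

One may still hope that a different algebra of functions makes the side condition superfluous, or needs only finitely many coordinates. We show that this is not so.

\begin{definition}
A {\it model} for Loday algebroids on $E$ is an $\N$-graded commutative algebra $\cO$, with $\cO^0=\cim$ and $\cO^1\supset\Sec(E^*)$, together with
\begin{itemize}
\item derivations $\iota_X$ of degree $-1$, linear in $X\in\cE$, with $\iota_X\xi=\xi(X)$ for $\xi\in\Sec(E^*)$;
\item for each Loday algebroid structure $B$, a homological vector field $Q_B$ with $[[Q_B,\iota_X],\iota_Y]=\iota_{[X,Y]}$.
\end{itemize}
The model is {\it natural} if, in addition,
\begin{itemize}
\item $Q_B\xi=0$ whenever $\xi\in\Sec(E^*)$ and $\pa_B\xi=0$;
\item each endomorphism $\Theta$ of $E$ acts by a derivation $L_\Theta$ of degree 0, with $L_\Theta\xi=-\xi\circ\Theta$ and $[L_\Theta,\iota_X]=\iota_{\Theta X}$, which commutes with $Q_B$ whenever $\Theta$ is an infinitesimal automorphism of $B$.
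\end{itemize}
\end{definition}

The last requirement is the infinitesimal form of invariance under bundle automorphisms. The algebras $\sC$ and $\cD$ are natural models, with $L_\Theta=\pa_{(\Theta,0)}$.

\begin{thm}\label{nogo}
Let $E$ be a trivial bundle of rank $\ge2$ over any manifold.
\begin{itemize}
\item[(a)] Every natural model has a homological vector field which is not of the form $Q_B$.
\item[(b)] No model is generated by elements of bounded degree. In particular, no model is the function algebra of a finite-dimensional graded manifold.
\end{itemize}
\end{thm}
\begin{proof}
Let $e_1,e_2$ be the first two elements of a global frame, and $\xi,\eta$ the first two elements of the dual frame. For $\varphi,\psi\in\Sec(E^*)$ and $e\in\cE$, denote by $\varphi\ot\psi\ot e$ the bracket $[X,Y]=\varphi(X)\psi(Y)e$ with zero anchor. If $\varphi(e)=0$, it is a Loday bracket, because then $[[X,Y],Z]=0$ and $[X,[Y,Z]]$ is symmetric in $X$ and $Y$.

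\smallskip
(a) Take $B=\xi\ot\xi\ot e_2$ and $\Theta X=\xi(X)e_1+2\eta(X)e_2$. Then $\Theta$ is an infinitesimal automorphism of $B$, and we have $Q_B\xi=0$ and $L_\Theta\xi=-\xi$. Hence $Q=Q_B+\xi L_\Theta$ satisfies
$$Q^2=(Q_B\xi)L_\Theta-\xi\,[Q_B,L_\Theta]+\xi\,(L_\Theta\xi)L_\Theta=0\,.$$
Its derived bracket is
$$[[Q,\iota_X],\iota_Y]=\iota_{[X,Y]'}+\xi\,[\iota_{\Theta X},\iota_Y]\,,$$
where $[X,Y]'=[X,Y]+\xi(X)\Theta Y-\xi(Y)\Theta X$. The last term vanishes on $\cO^1$. So, if $Q=Q_{B'}$, then the bracket of $B'$ is $[\cdot,\cdot]'$. But $[[e_1,e_1]',e_1]'=-2e_2$, whereas $[[X,X],Y]=0$ for every Loday bracket.

\smallskip
(b) The bracket $\xi\ot\xi\ot e_1+\xi\ot\eta\ot e_2$ equals
$$(\xi+\eta)\ot\xi\ot(e_1-e_2)+\xi\ot\xi\ot e_2-\eta\ot\xi\ot e_1+2\,\xi\ot\eta\ot e_2-(\xi\ot\eta-\eta\ot\xi)\ot e_2\,.$$
The first four summands are Loday brackets of the above type, and the fifth is a Lie bracket. Adding the corresponding vector fields, we get a derivation $P$ of degree 1 with
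$$[[P,\iota_X],\iota_Y]=\xi(X)\,\iota_Y\qquad\text{for }X,Y\in\{e_1,e_2\}\,.$$
Put $y_0=\iota_{e_2}$ and $y_{k+1}=[\iota_{e_1},y_k]$. The derivation $h=[P,\iota_{e_1}]$ satisfies $[h,y_k]=(k+1)y_k$, and $[\iota_{e_1},[P,y_0]]=0$. The Jacobi identity gives
$$[P,y_{k+1}]=(k+1)\,y_k-[\iota_{e_1},[P,y_k]]\,,$$
so that $[P,y_k]=\lceil k/2\rceil\,y_{k-1}$ for all $k\ge1$, by induction. Since $y_0\ne0$, every $y_k$ is nonzero. But $y_k$ is a derivation of degree $-k-1$, so it vanishes on the subalgebra generated by the elements of degree $\le k$.
\end{proof}

The assumption on the rank is sharp. On a line bundle every Loday algebroid is a Lie algebroid (see \cite[Theorem 4.6]{GKP}), and Vaintrob's theorem applies.

\end{document}
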